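\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Betti numbers of complete intersections\\ of exponential sums}
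\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_r$, with $r<n$, be exponential sums on $\C^n$ with arbitrary complex frequencies, which are non-degenerate with respect to their Newton polytopes. We show that the $(n-r)$-th Betti number of their common zero set in the ball of radius $R$, divided by $R^n$, converges to an explicit sum of mixed pseudovolumes of the polytopes. The remaining Betti numbers are $O(R^{n-1/2}\log^nR)$. This extends Khovanskii's formula for the Euler characteristic from Laurent polynomials to exponential sums, and Kazarnovskii's theorem from isolated zeros to zero sets of any dimension. For an arbitrary system we bound the total Betti number by $CR^n$, where $C$ does not depend on the coefficients. We deduce a Harnack inequality, with the optimal constant, for real quasi-periodic trigonometric polynomials.
\end{abstract}

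\textsc{Mathematics subject classification 2020}: 32A60, 14M25, 14P25, 03C64.

\tableofcontents

\section{Introduction}

This article determines how the topology of a subset of $\C^n$ cut out by exponential sums grows in large balls.

\paragraph{Laurent polynomials.}
Let $n\geq2$ and $1\leq r\leq n-1$. Denote by $K$ the set of $r$-tuples of positive integers with sum $n$, and by $V$ the mixed volume in $\R^n$, normalized by $V(\Delta,\dots,\Delta)=\vol(\Delta)$. One of the basic results on Newton polytopes is the following.

\begin{theorem}[\cite{Kh78}]\label{khov}
Let $Z\subset(\C^*)^n$ be defined by a non-degenerate system of $r$ Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_r$. Then
$$\chi(Z)=(-1)^{n-r}\,n!\sum_{k\in K}V(\Delta_1[k_1],\dots,\Delta_r[k_r]),$$
where $\Delta_j[k_j]$ means that $\Delta_j$ is repeated $k_j$ times.
\end{theorem}

For $r=n$ the same formula is the Bernstein--Kushnirenko theorem. In logarithmic coordinates, a Laurent polynomial is an exponential sum with integer frequencies. In the early eighties Kazarnovskii~\cite{Ka81,Ka84} extended the Bernstein--Kushnirenko theorem to arbitrary complex frequencies. As far as we know, the corresponding problem for Theorem~\ref{khov} has remained open. We solve it here, for each Betti number separately.

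\paragraph{Exponential sums.}
Let $\Lambda_1,\dots,\Lambda_r$ be finite non-empty sets of complex linear forms on $\C^n$. Denote by $\mathcal E_j$ the space of functions
$$f_j(z)=\sum_{\lambda\in\Lambda_j}c_{\lambda}e^{\lambda(z)},\qquad c_\lambda\in\C,$$
and set $\mathcal E=\mathcal E_1\times\dots\times\mathcal E_r$. The zero set of $f\in\mathcal E$ is written $Z_f$. The Newton polytope $\Delta_j$ is the convex hull of $\Lambda_j$ in $(\C^n)^*\simeq\R^{2n}$, and its support function is
$$h_j(z)=\max_{\lambda\in\Lambda_j}\re\lambda(z).$$
For $v\in\C^n$, let $\Lambda_j^v=\{\lambda\in\Lambda_j,\ \re\lambda(v)=h_j(v)\}$. The truncation $f_j^v$ keeps only the terms of $f_j$ with $\lambda\in\Lambda_j^v$. Note that $f^0=f$.

\begin{definition}
A system $f\in\mathcal E$ is \emph{regular} if $df_1\wedge\dots\wedge df_r$ does not vanish on $Z_f$. It is \emph{non-degenerate} if $f^v$ is regular for every $v\in\C^n$.
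\end{definition}

For integer frequencies this is the hypothesis of Theorem~\ref{khov}. Almost every $f\in\mathcal E$ is non-degenerate, see Lemma~\ref{generic}. Let $dd^c=\frac i\pi\partial\bar\partial$. The functions $h_j$ are continuous and plurisubharmonic, so that by~\cite{BT}
\begin{equation}\label{sigma}
\sigma=\sum_{k\in K}(dd^ch_1)^{k_1}\wedge\dots\wedge(dd^ch_r)^{k_r}
\end{equation}
is a positive measure on $\C^n$. Let $B_R$ be the closed ball of radius $R$ centered at $0$. Up to normalization, the mass in $B_1$ of a term of~(\ref{sigma}) is Kazarnovskii's \emph{mixed pseudovolume} of $\Delta_1[k_1],\dots,\Delta_r[k_r]$, see~\cite{Si}. Betti numbers $b_i$ are taken over any fixed field, and $b$ denotes their sum.

\begin{theorem}\label{main}
Let $n\geq2$, $1\leq r\leq n-1$, and let $f\in\mathcal E$ be non-degenerate. Then
\begin{eqnarray*}
\frac1{R^n}\,b_{n-r}(Z_f\cap B_R)&\underset{R\to\infty}{\longrightarrow}&\sigma(B_1),\\
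\frac1{R^n}\,b_i(Z_f\cap B_R)&\underset{R\to\infty}{\longrightarrow}&0\qquad\text{for } i\neq n-r.
\end{eqnarray*}
\end{theorem}

Suppose that the frequencies are real, that is $\Lambda_j\subset(\R^n)^*$. Then $h_j$ depends only on $\re z$, and the $k$-th term of~(\ref{sigma}) is the Lebesgue measure of $i\R^n$ multiplied by $n!(2\pi)^{-n}V(\Delta_1[k_1],\dots,\Delta_r[k_r])$. Hence Khovanskii's formula holds for polytopes with irrational vertices.

\begin{corollary}\label{real}
Under the hypotheses of Theorem~\ref{main}, if the frequencies are real, then
$$\frac{b(Z_f\cap B_R)}{\vol(B_R\cap\R^n)}\underset{R\to\infty}{\longrightarrow}\frac{n!}{(2\pi)^n}\sum_{k\in K}V(\Delta_1[k_1],\dots,\Delta_r[k_r]).$$
The same holds with $(-1)^{n-r}\chi$ in place of $b$.
\end{corollary}

\begin{example}
Let $P,Q\subset\C$ be finite sets, whose convex hulls have perimeters $L_P$ and $L_Q$. For almost all coefficients, the curve $Z\subset\C^2$ defined by $\sum_{(p,q)\in P\times Q}c_{pq}e^{pz_1+qz_2}=0$ satisfies
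$$\frac1{R^2}\,b_1(Z\cap B_R)\underset{R\to\infty}{\longrightarrow}\frac{L_PL_Q}{8\pi}.$$
\end{example}

\begin{remark}
\begin{enumerate}
\item For complex frequencies, $Z_f$ is in general not quasi-periodic, and making the frequencies rational does not make it periodic. Its volume in $B_R$ is typically of order $R^{2n-r}$, which is much larger than its Betti numbers.
\item Non-degeneracy is not a uniform condition. Far from the origin, $Z_f$ may come arbitrarily close to being singular. We make no Diophantine assumption on the frequencies or on the coefficients.
\item Regularity alone is not enough. The function $(1+e^{z_1})^2+e^{z_2}$ is regular, but its zero set has Euler characteristic $-1$ per period, whereas the formula gives $-2$.
\end{enumerate}
\end{remark}

\paragraph{Arbitrary coefficients.}
The order of growth $R^n$ is an upper bound without any hypothesis, and the concentration in the middle degree only requires regularity.

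\begin{theorem}\label{uniform}
Let $n\geq2$ and $r\geq1$. There is a constant $C$, depending only on $\Lambda_1,\dots,\Lambda_r$, such that the following holds for all $R\geq2$.
\begin{enumerate}
\item For every $f\in\mathcal E$, \ $b(Z_f\cap B_R)\leq CR^n$.
\item If $r\leq n-1$ and $f\in\mathcal E$ is regular, then $\sum_{i\neq n-r}b_i(Z_f\cap B_R)\leq CR^{n-\frac12}(\log R)^n$.
\end{enumerate}
\end{theorem}

In the first assertion, $Z_f$ may be singular and may have components of excess dimension. By Theorem~\ref{main}, the exponent $n$ cannot be lowered.

\paragraph{Real quasi-periodic hypersurfaces.}
Let $\Lambda\subset\R^n$ be a finite non-empty set with $\Lambda=-\Lambda$, and let $\Delta$ be its convex hull. A \emph{real trigonometric polynomial} with spectrum in $\Lambda$ is a function $T(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\langle\lambda,x\rangle}$ on $\R^n$ with $c_{-\lambda}=\overline{c_\lambda}$. Denote by $N_T\subset\R^n$ its zero set.

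\begin{theorem}\label{harnack}
Let $n\geq2$. Every real trigonometric polynomial $T$ with spectrum in $\Lambda$ satisfies
$$\limsup_{R\to\infty}\frac{b(N_T\cap B_R;\Z/2)}{\vol(B_R\cap\R^n)}\leq\frac{n!}{(2\pi)^n}\vol(\Delta).$$
No constant smaller than $n!/(2\pi)^n$ is valid for all $\Lambda$.
\end{theorem}

\begin{example}
For $n=2$, there are asymptotically at most $\vol(\Delta)/4\pi^2$ ovals per unit area, whatever the number of quasi-periods. If $v_1,\dots,v_5$ are the vertices of a regular pentagon inscribed in the unit circle, every level set of $\sum_k\cos\langle v_k,x\rangle$ has at most $5\sin(\pi/5)/4\pi^2$ ovals per unit area.
\end{example}

\paragraph{Related results.}
For a generic system of $n$ exponential sums, Kazarnovskii~\cite{Ka81,Ka84} proved that the number of zeros in $B_R$, divided by $R^n$, tends to the mass of $dd^ch_1\wedge\dots\wedge dd^ch_n$ in $B_1$. For $r<n$, his theory describes the current of integration over $Z_f$, hence its volume and its intersection numbers, but not its topology. We refer to~\cite{KKE,Si} for this theory, and to~\cite{So} for the results of O.~Gelfond and Soprunova on real frequencies.

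Topological densities have been studied in the quasi-periodic setting. Gusein-Zade~\cite{GZ} proved that the Euler characteristic of the level sets has a density, and conjectured the same for the Betti numbers. Esterov~\cite{Es} established the existence of these densities for all closed quasi-periodic subanalytic sets. Arnold~\cite{Ar} bounded such averages in terms of the degree of the trigonometric polynomial, and called the result the quasicrystallic Harnack theorem. Corollary~\ref{real} gives the values of densities of this kind, and Theorem~\ref{harnack} is the optimal Harnack bound in terms of the volume of the Newton polytope.

Without genericity, Khovanskii's theory of fewnomials~\cite{Kh91} bounds the complexity of $Z_f$ in every unit cube, which gives $b(Z_f\cap B_R)=O(R^{2n})$. It gives $O(R^n)$ for real frequencies, because only $n$ real directions oscillate in that case. We do not know of an earlier bound better than $O(R^{2n})$ for complex frequencies. Such a bound cannot follow from the growth of $f$ alone~\cite{CS}, although growth does control coarse, persistent versions of the topology~\cite{BPPSS}.

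Our use of Morse theory follows a scheme applied by Gayet~\cite{Ga} to the mean Betti numbers of random projective submanifolds in an open set: if the boundary critical points are negligible and the interior ones have the middle index, then the Morse inequalities are asymptotic equalities. In~\cite{Ga} the required estimates hold on average and come from the Bergman kernel of a positive line bundle. Here the system is fixed and the currents $dd^ch_j$ are singular, so that the estimates need different proofs. Averaging over the coefficients by the Poincar\'e--Lelong formula is classical~\cite{Ka84,SZ}, and Weyl's equidistribution theorem was combined with subanalytic geometry in~\cite{GZ,So,Es}.

\paragraph{Degenerate systems.}
Theorems~\ref{main} and~\ref{uniform} leave the following question unanswered.

\medskip\noindent
{\it Does $R^{-n}b_i(Z_f\cap B_R)$ converge for every $f\in\mathcal E$ and every $i$?}

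\paragraph{Ideas of the proof of Theorem~\ref{main}.}
We use the real part of a generic linear form $\xi$ as a Morse function on $Z_f\cap B_R$. Its interior critical points all have index $n-r$. We have to count them, and to show that the boundary contributes $o(R^n)$.

The main tool locates critical points one complex direction at a time. Suppose that $\ell$ independent linear forms in $z$ are known up to a bounded error. Then $f$ is analytic in $\ell$ bounded variables, and polynomial in the remaining exponentials. We prove that outside a few real walls, $Z_f$ is almost parallel to the $n-\ell$ free directions, so that $\xi$ has no critical point there. Inside a wall one more linear form has a known real part, and there are only $O(R)$ choices for its imaginary part. After $n$ steps, the interior critical points lie in $O(R^n)$ unit balls. The same procedure puts the boundary critical points near about $R^{n-1}$ real lines, and a line stays close to the sphere along a length $O(\sqrt R)$.

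To find the constant, we add a small Gaussian noise to each equation of the critical points. The mean number of solutions is then an explicit integral, asymptotic to $\sigma(B_1)R^n$. The noise can change the count only where the equations almost have a multiple solution. By non-degeneracy and equidistribution these places are rare, and the previous procedure shows that they carry few solutions.

\paragraph{Structure of the article.}
Section~\ref{prel} contains the localization procedure. Section~\ref{count} counts the solutions of a class of systems that includes the equations of the critical points. Section~\ref{app} treats the boundary and proves Theorems~\ref{main}, \ref{uniform} and~\ref{harnack}.

\section{Tame geometric preliminaries}\label{prel}

In this section we prove the estimates that are uniform in the coefficients. The letter $C$ denotes positive constants which may change from line to line.

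\subsection{Definable sets}

We call \emph{definable} the globally subanalytic sets and maps, that is those definable in the o-minimal structure $\R_{\rm an}$. This class contains the semi-algebraic sets and the restrictions of entire functions to balls, and it is stable under first order definitions. We use the following standard facts, see~\cite{DM}.

\begin{itemize}
\item[(D1)] By Hardt's triviality theorem, the members of a definable family have finitely many topological types. In particular, their Betti numbers and their numbers of isolated points are uniformly bounded.
\item[(D2)] Definable choice and $C^1$ cell decomposition hold. In particular, the boundary of a definable set has measure zero, a definable map on an open set is $C^1$ outside a closed null set, and the members of a definable family of functions of one variable are piecewise monotone with a bounded number of pieces.
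\item[(D3)] A definable function of $\eps>0$ is $O(\eps^{-C})$ as $\eps\to0$, for some $C$.
\item[(D4)] If $u$ is a continuous definable function on a compact set and $t\in\R$, then the inclusion $\{u\leq t\}\subset\{u\leq t'\}$ is a homotopy equivalence for all $t'>t$ close enough to $t$.
\end{itemize}

We also need the preparation theorem of Parusi\'nski and Lion--Rolin.

\begin{theorem}[\cite{LR}, \cite{DS}]\label{prep}
Let $g:\R^d\times\R\to\R$ be definable. Then $\R^d\times\R$ is covered by finitely many definable sets, on each of which
$$g(x,y)=a(x)\,|y-\theta(x)|^q\,u(x,y),$$
where $q\in\Q$, the functions $a,\theta,u$ are definable, $y\neq\theta(x)$ and $\frac12\leq u\leq2$.
\end{theorem}

Let $N\geq1$, $\R_+=(0,\infty)$, and let $\Log:\R_+^N\to\R^N$ be the coordinatewise logarithm. A \emph{slab} with normal $\kappa\in\Z^N\setminus\{0\}$ is a set $\{t\in\R^N,\ |\langle\kappa,t\rangle-c|\leq1\}$, where $c\in\R$. A family $(Y_p)$ of subsets of $\R_+^N$ is \emph{thin} if each $\Log Y_p$ is covered by a bounded number of slabs, whose normals belong to a finite set independent of $p$. The next lemma is a version with parameters of the polyhedrality of logarithmic limit sets, compare~\cite{Al}.

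\begin{lemma}\label{thin}
A definable family $(Y_p)$ of subsets of $\R_+^N$ with empty interior is thin.
\end{lemma}

\begin{proof}
We first prove the following claim by induction on $j\in\{0,\dots,N\}$. For any definable function $g(p,y_1,\dots,y_j)$, there are a thin family $(T_p)$, a finite set $Q\subset\Q^j$, a constant $C$ and sets $A_p\subset[0,\infty)$ with at most $C$ elements, such that every $y\in\R_+^N\setminus T_p$ satisfies
\begin{equation}\label{mono}
C^{-1}a\,y^q\leq|g(p,y_1,\dots,y_j)|\leq C\,a\,y^q\quad\text{for some }(a,q)\in A_p\times Q.
\end{equation}
For $j=0$ take $A_p=\{|g(p)|\}$. For $j\geq1$, apply Theorem~\ref{prep} in the variable $y_j$, and apply the induction hypothesis to the finitely many functions $a$ and $\theta$ that it provides. Write $y'=(y_1,\dots,y_{j-1})$. For each pair $(a',q')$ attached to some $\theta$ with $a'\neq0$, add to the exceptional set the region
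$$(2C)^{-1}\leq\frac{y_j}{a'\,y'^{\,q'}}\leq2C.$$
These regions form a thin family. Outside the exceptional set, either $y_j>2|\theta|$ or $y_j<|\theta|/2$. Hence $|y_j-\theta|$ is within a factor $2$ of $y_j$ or of $|\theta|$, and~(\ref{mono}) follows.

Now decompose the total space of the family $(Y_p)$ into cells, with the parameters as first coordinates. Since the fibres have empty interior, on each cell some coordinate $y_j$ is a definable function $g(p,y_1,\dots,y_{j-1})$. By~(\ref{mono}), outside a thin family $y_j/(ay^q)$ lies in $[C^{-1},C]$, where $y^q$ does not involve $y_j$. This condition also defines a thin family.
\end{proof}

\subsection{Conormal directions}

Let $D\subset\C^k$ be a bounded open set, where $k\geq0$. We write the complex covectors of $D\times(\C^*)^N$ as
$$(\alpha,\beta)=\sum_i\alpha_i\,dx_i+\sum_i\beta_i\frac{dw_i}{w_i}.$$
A covector is \emph{conormal} to a complex submanifold at a point if it vanishes on the tangent space.

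\begin{lemma}\label{conormal}
Let $(X_p)$ be a definable family of locally closed complex submanifolds of $D\times(\C^*)^N$. For $0<\eps\leq\frac12$, let $S_{p,\eps}$ be the set of points of $X_p$ having a conormal covector with $|\beta|>\eps|\alpha|$, and let $Y_{p,\eps}\subset\R_+^N$ be its image by $(x,w)\mapsto(|w_1|,\dots,|w_N|)$. Then $\Log Y_{p,\eps}$ is covered by at most $C\log(1/\eps)$ slabs with normals in a finite set. This set and $C$ depend neither on $p$ nor on $\eps$.
\end{lemma}

\begin{proof}
The family $(Y_{p,\eps})$ is definable. We first bound the side $\rho$ of a closed cube, parallel to the axes, contained in $\Log Y_{p,\eps}$. By definable choice, there are maps $x(y)\in D$ and $\zeta(y)\in(S^1)^N$, definable in $(p,\eps,y)$, such that
$$\big(x(y),y_1\zeta_1(y),\dots,y_N\zeta_N(y)\big)\in S_{p,\eps}\quad\text{for all }y\in Y_{p,\eps}.$$
Regard $\psi=(x,\zeta)$ as a function of $t=\Log y$. Its real components are bounded, and on each line parallel to an axis they are piecewise monotone with a bounded number of pieces. So the integral of $|d\psi|$ over the cube is at most $C\rho^{N-1}$. Hence there is an interior point, near which $\psi$ is $C^1$, at which $|d\psi|\leq C/\rho$.

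Let $(\alpha,\beta)$ be a conormal covector at the corresponding point of $X_p$, with $|\beta|>\eps|\alpha|$. It vanishes on the partial derivatives of $t\mapsto(x,(e^{t_i}\zeta_i)_i)$, so that for every $j$,
$$\sum_i\alpha_i\frac{\partial x_i}{\partial t_j}+\beta_j+\sum_i\frac{\beta_i}{\zeta_i}\frac{\partial\zeta_i}{\partial t_j}=0.$$
This gives $|\beta|\leq C(|\alpha|+|\beta|)/\rho\leq C(1+1/\eps)|\beta|/\rho$. Since $\beta\neq0$, we get $\rho\leq C/\eps$.

Let $\rho(\eps)$ be the supremum of these sides over all $p$, or $0$ if there is no such cube. We have shown that it is finite, and it is non-increasing in $\eps$. The cubes of side $\log s$ are the images of the boxes $\prod_i[y_i,sy_i]$, so the function $e^{\rho(\eps)}$ is definable. By (D3), the bound improves to
$$\rho(\eps)\leq C\log(1/\eps).$$
Consequently, every point of $\Log Y_{p,\eps}$ lies within distance $C\log(1/\eps)$ of $\Log\partial Y_{p,\eps}$, the boundary being taken in $\R_+^N$. By Lemma~\ref{thin}, the family $(\partial Y_{p,\eps})$, with parameters $(p,\eps)$, is thin. The lemma follows.
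\end{proof}

\subsection{Cylinders and walls}\label{cyl}

Let $\Lambda$ be a finite subset of $(\C^n)^*$, and let $G$ be the additive group generated by $\Lambda$ and the coordinates $z_1,\dots,z_n$. It is free of finite rank. A complex subspace $W\subset(\C^n)^*$ is \emph{rational} if it is spanned by elements of $G$. Let $W^\circ\subset\C^n$ be its annihilator, $E_W$ the orthogonal complement of $W^\circ$, and $\pi_W$ the orthogonal projection onto $E_W$. A \emph{$W$-cylinder} is a set
$$\mathcal C=\{z\in\C^n,\ |\pi_Wz-a|\leq1\},\qquad a\in E_W.$$
It is the whole space if $W=0$, and a unit ball if $W=(\C^n)^*$. For $\nu\in G\setminus W$, a \emph{$\nu$-wall} of $\mathcal C$ is a set $\{z\in\mathcal C,\ |\re\nu(z)-c|\leq1\}$, where $c\in\R$.

\begin{remark}\label{wall}
Let $W'=W+\C\nu$. The map $(\pi_W,\nu)$ is a linear isomorphism from $E_{W'}$ to $E_W\times\C$. Hence $\pi_{W'}$ sends a $\nu$-wall within distance $C$ of a real affine line. In particular, for $R\geq1$ the part of the wall lying in $B_R$ is covered by at most $CR$ cylinders associated with $W'$. Here $C$ depends only on $W$ and $\nu$.
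\end{remark}

Fix integers $s\geq0$ and $m\geq1$. Let $\mathcal F$ be the finite-dimensional space of maps
$$\Phi:\C^n\times\C^s\to\C^m,\qquad\Phi(z,y)=\sum_{\lambda\in\Lambda}a_\lambda(y)e^{\lambda(z)},$$
where the $a_\lambda$ are affine maps. It is invariant under translations in $z$. A \emph{regular zero} of $\Phi$ is a zero $(z,y)$ with all $|y_i|\leq1$ at which $d\Phi$ is onto. It is \emph{$(W,\eps)$-flat} if every covector $\eta$ conormal to $\Phi^{-1}(0)$ at this point satisfies
$$|\eta_{|W^\circ\times\{0\}}|\leq\eps|\eta|.$$

\begin{proposition}\label{step}
Let $W\neq(\C^n)^*$ be rational. There are a finite set $M_W\subset G\setminus W$ and a constant $C$ with the following property. For any $\Phi\in\mathcal F$, any $W$-cylinder $\mathcal C$ and any $0<\eps\leq\frac12$, the set of $z\in\mathcal C$ such that some regular zero $(z,y)$ is not $(W,\eps)$-flat is covered by at most $C\log(1/\eps)$ walls of $\mathcal C$, each being a $\nu$-wall with $\nu\in M_W$.
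\end{proposition}

\begin{proof}
The group $G/(G\cap W)$ is non-zero and torsion free. Hence
$$G=(G\cap W)\oplus\Z\nu_1\oplus\dots\oplus\Z\nu_N$$
with $N\geq1$. Write each $\lambda\in\Lambda$ as $\lambda'+\sum_i\kappa_i(\lambda)\nu_i$ with $\lambda'\in W$. Let $a$ be the center of $\mathcal C$, and set $x=\pi_Wz-a$ and $w_i=e^{\nu_i(z)}$. Then $\Phi(z,y)=F(x,y,w)$, where
$$F(x,y,w)=\sum_{\lambda\in\Lambda}e^{\lambda'(a)}a_\lambda(y)\,e^{\lambda'(x)}w^{\kappa(\lambda)}.$$
Let $D=\{(x,y)\in E_W\times\C^s,\ |x|<2,\ |y_i|<2\}$, and let $X\subset D\times(\C^*)^N$ be the set where $F=0$ and $dF$ is onto. These submanifolds form a definable family, whose parameters are the affine maps $e^{\lambda'(a)}a_\lambda$.

A regular zero of $\Phi$ with $z\in\mathcal C$ gives a point of $X$. By the chain rule, its conormal covectors are the forms
$$\eta=\alpha\circ(\pi_W\times{\rm id})+\sum_i\beta_i\nu_i,$$
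where $(\alpha,\beta)$ is conormal to $X$. For some $c\geq1$ depending only on the $\nu_i$, we have $|\eta_{|W^\circ\times\{0\}}|\leq c|\beta|$ and $|\eta|\geq|\alpha|-c|\beta|$. So the zero is $(W,\eps)$-flat unless some conormal covector has $|\beta|>\frac\eps{2c}|\alpha|$. We conclude by Lemma~\ref{conormal}. Indeed $\log|w_i|=\re\nu_i(z)$, so that a slab with normal $\kappa$ gives a $\nu$-wall with $\nu=\sum_i\kappa_i\nu_i\notin W$.
\end{proof}

\begin{corollary}\label{bezout}
Assume that $m=n+s$, and let $W$ be rational. There is $C$ such that for any $\Phi\in\mathcal F$, any $W$-cylinder $\mathcal C$ and any $R\geq1$, the map $\Phi$ has at most $CR^{n-\dim W}$ regular zeros with $z\in\mathcal C\cap B_R$.
\end{corollary}

\begin{proof}
We use descending induction on $\dim W$. Regular zeros are isolated, so for $\dim W=n$ the bound follows from (D1) after a translation. If $\dim W<n$, no regular zero is $(W,\frac12)$-flat, because every covector is conormal and $W^\circ\neq0$. By Proposition~\ref{step} and Remark~\ref{wall}, the zeros to be counted lie over at most $CR$ cylinders, associated with the finitely many subspaces $W+\C\nu$, $\nu\in M_W$. The induction hypothesis applies to these.
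\end{proof}

\subsection{Negligible sets}

The image of an analytic set by a holomorphic map is a countable union of connected, locally closed complex submanifolds~\cite[\S3.8]{Ch}. We call a set \emph{negligible} if it lies in a countable union of complex submanifolds of positive codimension. A negligible subset of $\C^N$ meets $\R^N$ and $(S^1)^N$ in sets of measure zero. Indeed, a non-zero holomorphic germ restricts to a non-zero real analytic germ on these submanifolds.

\begin{lemma}\label{generic}
The systems $f\in\mathcal E$ that fail to be non-degenerate form a negligible set.
\end{lemma}

\begin{proof}
There are finitely many truncations. For each of them, $\{(f,z),\ f^v(z)=0\}$ is a submanifold of $\mathcal E\times\C^n$. The system $f^v$ fails to be regular exactly when $f$ is a critical value of the projection of this submanifold to $\mathcal E$. The critical values form the image of an analytic set, and they have measure zero by Sard's theorem.
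\end{proof}

\section{The number of critical points}\label{count}

We now count the solutions of a class of square systems. It contains the Lagrange equations for the critical points of a linear form on $Z_f$, and within it each equation can be perturbed independently of the others.

\subsection{The general formula}

Let $\mathcal G$ be the space of matrices $g=(g_{jk})$, $1\leq j\leq r$, $0\leq k\leq n-1$, with $g_{jk}\in\mathcal E_j$. Let $\|g\|$ be the Euclidean norm of the family of all coefficients of $g$. The truncations $g^v$ are defined entry by entry. With $g$ we associate the system
\begin{equation}\label{system}
g_{j0}(z)=0\quad(1\leq j\leq r),\qquad\sum_{j=1}^r\mu_jg_{jk}(z)=0\quad(1\leq k\leq n-1),
\end{equation}
in the unknown $(z,[\mu])\in X=\C^n\times\C P^{r-1}$. It has $d=n+r-1=\dim X$ equations. A solution is \emph{simple} if the linearized system is invertible, and \emph{multiple} otherwise. Let $\mathcal S(g)$ be the set of simple solutions.

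We apply \S\ref{cyl} with $\Lambda=\bigcup_j\Lambda_j$. Since $\C P^{r-1}$ is covered by the closed unit polydiscs of its $r$ standard charts, Corollary~\ref{bezout} gives
\begin{equation}\label{apriori}
\#\{(z,[\mu])\in\mathcal S(g),\ z\in\mathcal C\cap B_R\}\leq C_WR^{n-\dim W}
\end{equation}
for every $g\in\mathcal G$, every $W$-cylinder $\mathcal C$ and every $R\geq1$.

\begin{theorem}\label{density}
Let $g\in\mathcal G$. Assume that for every $v\in\C^n$, the system associated with $g^v$ has no multiple solution. Then
$$\frac1{R^n}\#\{(z,[\mu])\in\mathcal S(g),\ z\in B_R\}\underset{R\to\infty}{\longrightarrow}\sigma(B_1).$$
\end{theorem}

The proof occupies the rest of this section. Fix a smooth function $\varphi\geq0$ with support in $B_2$, write $\varphi_R(z)=\varphi(z/R)$, and set
$$N_R(g)=\sum_{(z,[\mu])\in\mathcal S(g)}\varphi_R(z).$$

\subsection{The mean number of solutions}

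Let $\gamma$ be the random element of $\mathcal G$ whose coefficients are independent standard complex Gaussian variables.

\begin{proposition}\label{mean}
For any $g\in\mathcal G$ and any $t>0$,
$$\frac1{R^n}\,\E N_R(g+t\gamma)\underset{R\to\infty}{\longrightarrow}\int\varphi\,d\sigma.$$
\end{proposition}

\begin{proof}
Set
$$u_j(z)=\frac12\log\sum_{\lambda\in\Lambda_j}|e^{\lambda(z)}|^2,\qquad U(z,\mu)=\frac12\log\sum_j|\mu_j|^2e^{2u_j(z)}.$$
Let $U_i=u_i$ for $i\leq r$, and $U_i=U$ for $r<i\leq d$. The forms $\theta_i=dd^cU_i$ are smooth, closed and semipositive on $X$.

\emph{The mean as an integral.} The equations~(\ref{system}) for $g+t\gamma$ are independent random sections $s_1,\dots,s_d$ of the trivial bundle or of $\mathcal O(1)$. At each point, $s_i$ has the law of $s_i^0+te^{U_i}\zeta$. Here $\zeta$ is a standard Gaussian, $s_i^0$ is the equation for $g$, and $|s_i^0|\leq\|g\|e^{U_i}$. The function $a\mapsto\E\log|a+t\zeta|$ is smooth and radial on $\C$. Hence
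$$\E\log|s_i|=U_i+\psi_i,$$
where $\psi_i$ is a smooth bounded function on $X$. The form $\theta_i'=\theta_i+dd^c\psi_i$ is semipositive, as an average of currents of integration.

By Sard's theorem, almost surely each $s_i$ vanishes transversally on $Y_i=\{s_1=\dots=s_{i-1}=0\}$. By the Poincar\'e--Lelong formula, the conditional expectation of the current $[Y_{i+1}]$ given $s_1,\dots,s_{i-1}$ is $[Y_i]\wedge\theta_i'$. Applying this for $i=d,\dots,1$, we get
\begin{equation}\label{kr}
\E N_R(g+t\gamma)=\int_X\varphi_R\,\theta_1'\wedge\dots\wedge\theta_d'.
\end{equation}

\emph{Integration along $\C P^{r-1}$.} The push-forward of $(dd^cU)^{r-1+l}$ to $\C^n$ vanishes for $l<0$. For $l\geq0$ it is the Segre form
\begin{equation}\label{segre}
\sum_{a_1+\dots+a_r=l,\ a_j\geq0}(dd^cu_1)^{a_1}\wedge\dots\wedge(dd^cu_r)^{a_r}.
\end{equation}
To check this at a point $z_0$, multiply each $\mu_j$ by the exponential of a suitable affine function of $z$. We may then assume that $u_j$ and $du_j$ vanish at $z_0$. Over $z_0$ we have $dd^cU=\omega_{FS}+\sum_jt_j\,dd^cu_j$, where $t_j=|\mu_j|^2/|\mu|^2$ and $\omega_{FS}=dd^c\log|\mu|$. Formula~(\ref{segre}) follows from
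$$\int t_1^{a_1}\cdots t_r^{a_r}\,\omega_{FS}^{r-1}=\frac{(r-1)!\,a_1!\cdots a_r!}{(r-1+l)!}.$$

Now $u_j(Rz)/R$ converges uniformly to $h_j(z)$ as $R\to\infty$. Mixed Monge--Amp\`ere currents are continuous under uniform convergence~\cite{BT}. So~(\ref{segre}) and the dilation $z\mapsto Rz$ give
\begin{equation}\label{limit}
\frac1{R^n}\int_X\varphi_R\,\theta_1\wedge\dots\wedge\theta_d\longrightarrow\int\varphi\,d\sigma.
\end{equation}
Let $\omega=dd^c|z|^2$ and $0\leq k\leq n$. The same argument shows that any product $\Theta$ of $d-k$ of the forms $\theta_i$ satisfies
\begin{equation}\label{mass}
\int_{B_R\times\C P^{r-1}}\omega^k\wedge\Theta=O(R^{n+k}).
\end{equation}

\emph{Comparison of~(\ref{kr}) and~(\ref{limit}).} Let $\Theta'$ be obtained from such a $\Theta$ by replacing some factors $\theta_i$ with $\theta_i'$. We claim that for every test function $\varphi$ as above,
\begin{equation}\label{compare}
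\int_X\varphi_R\,\omega^k\wedge(\Theta'-\Theta)=O(R^{n+k-1}).
\end{equation}
Taking $\varphi\geq1$ on $B_1$, this implies that $\Theta'$ also satisfies~(\ref{mass}). To prove the claim, replace the factors one at a time and integrate by parts. The left-hand side becomes a sum of terms
$$\int_X\psi_i\,dd^c\varphi_R\wedge\omega^k\wedge\Theta'',$$
where $\Theta''$ is a product of $d-k-1$ forms $\theta_i$ or $\theta_i'$. For $k=n$ these terms vanish. For $k<n$ we use descending induction on $k$: since $\psi_i$ is bounded and $\pm dd^c\varphi_R\leq CR^{-2}\omega$, each term is $O(R^{-2}R^{n+k+1})$. This proves~(\ref{compare}), and the case $k=0$ gives the proposition.
\end{proof}

\subsection{Almost multiple solutions}

Until the end of this section, $g$ satisfies the hypothesis of Theorem~\ref{density}. Let $\Sigma\subset\mathcal G$ be the set of matrices having a multiple solution with $z\in B_{2n}$. It is closed. Multiplying the rows of a matrix by non-zero constants amounts to rescaling the $\mu_j$, so it preserves $\Sigma$. For $p\in\C^n$, define a linear map $\tau_p:\mathcal G\to\mathcal G$ by
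$$(\tau_pg')_{jk}(z)=e^{-h_j(p)}g'_{jk}(p+z).$$
It multiplies the coefficient of $e^\lambda$ in row $j$ by $e^{\lambda(p)-h_j(p)}$, so its norm is at most $1$. We will show that $\tau_pg$ is seldom close to $\Sigma$.

A \emph{face} is a tuple $\Gamma=(\Gamma_1,\dots,\Gamma_r)$ of the form $(\Lambda_1^v,\dots,\Lambda_r^v)$, and we write $g^\Gamma=g^v$. For each face choose $\lambda_j\in\Gamma_j$. Let $D_\Gamma$ be the set of differences $\lambda-\lambda_j$, where $1\leq j\leq r$ and $\lambda\in\Gamma_j$, and let $W_\Gamma$ be its complex span. This subspace is rational. Define $g_p^\Gamma\in\mathcal G$ by
$$(g_p^\Gamma)_{jk}(z)=e^{-\lambda_j(p)}g^\Gamma_{jk}(p+z).$$

\begin{lemma}\label{face}
Let $\Gamma$ be a face and let $a,\eps>0$. There is $\delta>0$ such that for $R$ large enough, the set
$$\Big\{p\in B_R,\ \max_{\nu\in D_\Gamma}|\re\nu(p)|\leq a\ \text{ and }\ \dist(g_p^\Gamma,\Sigma)\leq\delta\Big\}$$
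is covered by at most $\eps R^{\dim W_\Gamma}$ cylinders associated with $W_\Gamma$.
\end{lemma}

\begin{proof}
Write $W=W_\Gamma$ and $\ell=\dim W$. If $\ell=0$, then $g_p^\Gamma=g^\Gamma\notin\Sigma$ for all $p$, and the set is empty for small $\delta$. Assume $\ell\geq1$ and let
$$L=\{y\in E_W,\ \re\nu(y)=0\text{ for all }\nu\in D_\Gamma\}.$$
There is $c$, depending on $a$ but not on $\delta$, such that $\pi_W$ sends our set within distance $c$ of $L$. Since $L\cap iL=0$, we have $\dim_\R L\leq\ell$. If the inequality is strict, then $O(R^{\ell-1})$ cylinders suffice. So we assume that $L$ spans $E_W$ over $\C$.

Let $\nu_1,\dots,\nu_N$ be a basis of the group generated by $D_\Gamma$, and let
$$e(z)=(e^{\nu_1(z)},\dots,e^{\nu_N(z)})\in(\C^*)^N.$$
No non-trivial integer combination of the $\nu_i$ vanishes on $L$. By Weyl's theorem, $e(L)$ is equidistributed, hence dense, in the torus $\mathbb T=(S^1)^N$.

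For $w\in(\C^*)^N$, let $g[w]$ be obtained from $g^\Gamma$ by multiplying the coefficient of $e^\lambda$ in row $j$ by $w^\kappa$, where $\lambda-\lambda_j=\sum_i\kappa_i\nu_i$. Thus $g_p^\Gamma=g[e(p)]$. Let $S$ be the set of $w$ such that $g[w]$ has a multiple solution with $z=0$. It is a closed algebraic subset of $(\C^*)^N$, because $\C P^{r-1}$ is projective. Up to a rescaling of the rows, $g[w\,e(z)]$ is the translate of $g[w]$ by $z$. Hence $g[w]$ has a multiple solution if and only if $w$ belongs to
$$A=\{w'e(-z),\ w'\in S,\ z\in\C^n\}.$$
This set is a countable union of connected complex submanifolds. It is invariant under $e(\C^n)$, and by hypothesis it does not contain $(1,\dots,1)$. So it is disjoint from $e(L)$, and the open submanifolds in the union do not meet $\mathbb T$. The other ones form a negligible set. We conclude that $A\cap\mathbb T$ has Haar measure zero.

Consider the compact sets
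$$A_\delta=\{w\in\mathbb T,\ \dist(g[w\,e(q)],\Sigma)\leq\delta\text{ for some }q\in B_{c+1}\}.$$
As $\delta\to0$ they decrease to a subset of $A\cap\mathbb T$, so that their Haar measures $|A_\delta|$ tend to $0$. Let $p$ belong to the set of the statement, and choose $y\in L$ with $|\pi_Wp-y|\leq c$. Since $e(p)=e(\pi_Wp)$, the map $e$ sends the unit ball of $L$ centered at $y$ into $A_\delta$. By equidistribution, a maximal $2$-separated family of such points $y$ has at most $C(|A_\delta|+o(1))R^\ell$ elements. The projection of our set lies within distance $c+2$ of this family. It is therefore covered by $C(|A_\delta|+o(1))R^\ell$ unit balls, with $C$ independent of $\delta$. We finish by taking $\delta$ small.
\end{proof}

\begin{proposition}\label{rare}
Let $\eps>0$. There is $\delta>0$ such that for $R$ large enough, the set
$$\{p\in B_R,\ \dist(\tau_pg,\Sigma)\leq\delta\}$$
can be covered using, for each face $\Gamma$, at most $\eps R^{\dim W_\Gamma}$ cylinders associated with $W_\Gamma$.
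\end{proposition}

\begin{proof}
Let $J=\sum_j\#\Lambda_j$, and let $C_0>1$ be a constant, depending only on the frequencies, to be fixed below. We define numbers $1=a_0<a_1<\dots<a_{J+1}$ and $\delta_0,\dots,\delta_J>0$ inductively. Given $a_k$, let $\delta_k$ be provided by Lemma~\ref{face}, for all faces at once, with parameters $a_k$ and $\eps/(J+1)$. Then choose $a_{k+1}>C_0a_k$ such that $e^{a_k-a_{k+1}}\|g\|\leq\delta_k/2$. Finally set $\delta=\min_ke^{-a_k}\delta_k/2$.

Let $p\in B_R$ satisfy $\dist(\tau_pg,\Sigma)\leq\delta$. There are at most $J$ numbers of the form $h_j(p)-\re\lambda(p)$ with $\lambda\in\Lambda_j$. Hence there is $k\in\{0,\dots,J\}$ such that none of them lies in $(a_k,a_{k+1}]$. Set
$$\Gamma_j=\{\lambda\in\Lambda_j,\ h_j(p)-\re\lambda(p)\leq a_k\}.$$

We check that $\Gamma=(\Gamma_j)_j$ is a face. Consider the real subspace of vectors $v$ such that $\lambda\mapsto\re\lambda(v)$ is constant on each $\Gamma_j$, and let $v$ be its point closest to $p$. Then $|v-p|\leq Ca_k$, where $C$ is uniform because there are finitely many tuples of subsets. For $\lambda\in\Gamma_j$ and $\lambda'\in\Lambda_j\setminus\Gamma_j$, we get
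$$\re(\lambda-\lambda')(v)\geq a_{k+1}-a_k-Ca_k,$$
which is positive if $C_0$ is large enough. So $\Gamma_j=\Lambda_j^v$.

By construction $|\re\nu(p)|\leq a_k$ for $\nu\in D_\Gamma$. The terms of $\tau_pg$ with frequencies outside $\Gamma$ have total norm at most $e^{-a_{k+1}}\|g\|$. The remaining terms form the matrix $g_p^\Gamma$ with row $j$ multiplied by $e^{\lambda_j(p)-h_j(p)}$, a number of modulus at least $e^{-a_k}$. Since $\Sigma$ is invariant under rescaling of the rows,
$$\dist(g_p^\Gamma,\Sigma)\leq e^{a_k}\big(\delta+e^{-a_{k+1}}\|g\|\big)\leq\delta_k.$$
Thus $p$ belongs to the set of Lemma~\ref{face} for $(\Gamma,a_k,\delta_k)$. We conclude by summing over $k$.
\end{proof}

\subsection{Removing the noise}

\begin{proof}[Proof of Theorem~\ref{density}]
Identify $\C^n$ with $\R^{2n}$ and let $\varrho(z)=\prod_{i=1}^{2n}\max(0,1-|x_i|)$. This function is supported in the interior of $B_{2n}$, and $\sum_{p\in\Z^{2n}}\varrho(z-p)=1$. For $g'\in\mathcal G$ set
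$$\mathcal N(g')=\sum_{(z,[\mu])\in\mathcal S(g')}\varrho(z).$$
By the implicit function theorem and the compactness of $B_{2n}\times\C P^{r-1}$, the function $\mathcal N$ is continuous on $\mathcal G\setminus\Sigma$. Moreover $\mathcal N(\tau_pg')$ is the sum of $\varrho(z-p)$ over $\mathcal S(g')$. Since $\varphi$ is Lipschitz, (\ref{apriori}) with $W=0$ gives, uniformly in $g'$,
\begin{equation}\label{sum}
N_R(g')=\sum_{p\in\Z^{2n}}\varphi_R(p)\,\mathcal N(\tau_pg')+O(R^{n-1}).
\end{equation}

Fix $\eps>0$ and take $\delta$ from Proposition~\ref{rare}. The constants $C$ below do not depend on $\eps$. Call $p\in\Z^{2n}\cap B_{2R}$ \emph{bad} if $\dist(\tau_pg,\Sigma)\leq\delta$, and \emph{good} otherwise.

The $2n$-neighborhood of a $W$-cylinder is covered by a bounded number of $W$-cylinders. By Proposition~\ref{rare} and~(\ref{apriori}), for large $R$ and every $g'\in\mathcal G$, the bad points contribute to~(\ref{sum}) at most
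$$C\sum_\Gamma\eps R^{\dim W_\Gamma}R^{n-\dim W_\Gamma}\leq C\eps R^n.$$

For good $p$, the matrix $\tau_pg$ lies in the compact set $\{g'',\ \|g''\|\leq\|g\|,\ \dist(g'',\Sigma)\geq\delta\}$, which is disjoint from $\Sigma$. Since $\tau_p$ has norm at most $1$, there is $\delta'>0$, independent of $R$, such that
$$\|g'-g\|\leq\delta'\ \Longrightarrow\ |\mathcal N(\tau_pg')-\mathcal N(\tau_pg)|\leq\eps\ \text{ for all good }p.$$
By~(\ref{apriori}), at most $CR^n$ of these differences are non-zero. Altogether, for large $R$,
$$\|g'-g\|\leq\delta'\ \Longrightarrow\ |N_R(g')-N_R(g)|\leq C\eps R^n.$$

Choose $t>0$ such that $t\|\gamma\|>\delta'$ has probability at most $\eps$. As $N_R\leq CR^n$ on all of $\mathcal G$, we get $|\E N_R(g+t\gamma)-N_R(g)|\leq C\eps R^n$ for large $R$. By Proposition~\ref{mean}, and since $\eps$ is arbitrary, $R^{-n}N_R(g)$ tends to $\int\varphi\,d\sigma$.

Finally, the $h_j$ are homogeneous of degree one, so $\sigma(B_\rho)=\rho^n\sigma(B_1)$ and $\sigma(\partial B_1)=0$. The theorem follows by approximating the indicator function of $B_1$ from above and from below by test functions.
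\end{proof}

\section{Applications}\label{app}

We now return to $Z_f$. In the first two subsections, $1\leq r\leq n-1$, the system $f\in\mathcal E$ is regular, and $\xi$ is a complex linear form of norm one.

\subsection{The interior critical points}

The functions $\xi$ and $\re\xi$ have the same critical points on $Z_f$. Let $I(R)$ be the number of non-degenerate ones lying in $B_R$. At such a point, the Hessian of $\re\xi$ is the real part of a non-degenerate complex quadratic form. It changes sign under multiplication by $i$, so its index is $n-r$.

\begin{proposition}\label{interior}
For $R\geq1$ we have $I(R)\leq CR^n$, where $C$ depends only on the $\Lambda_j$. If $f$ is non-degenerate, then $R^{-n}I(R)$ tends to $\sigma(B_1)$ for almost every $\xi$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be a basis of $\ker\xi$. Define $g\in\mathcal G$ by $g_{j0}=f_j$ and $g_{jk}=df_j(e_k)$. The system~(\ref{system}) says that $z\in Z_f$ and that the non-zero form $\sum_j\mu_jdf_j(z)$ is proportional to $\xi$. So its solutions correspond bijectively to the critical points of $\xi$ on $Z_f$.

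A non-degenerate critical point gives a simple solution. Indeed, normalize $\mu$ by $\sum_j\mu_jdf_j=\xi$. A vector $(\dot z,\dot\mu)$ in the kernel of the linearized system satisfies $\dot z\in T_zZ_f$ and
$$\sum_j\dot\mu_j\,df_j+\sum_j\mu_j\,d^2f_j(\dot z,\cdot)=0\quad\text{on }\ker\xi.$$
On $T_zZ_f\subset\ker\xi$ the first sum vanishes, and $-\sum_j\mu_jd^2f_j$ is the Hessian of $\xi_{|Z_f}$. Hence $\dot z=0$. Then $\sum_j\dot\mu_jdf_j\in\C\xi$, that is $\dot\mu\in\C\mu$. The first assertion now follows from~(\ref{apriori}).

Truncation commutes with differentiation, so $g^v$ is built from $f^v$ in the same way as $g$ from $f$. If $f$ is non-degenerate, the $f^v$ are finitely many regular systems. By Sard's theorem, almost every $\xi$ has only non-degenerate critical points on every $Z_{f^v}$. For such $\xi$, Theorem~\ref{density} applies to $g$.
\end{proof}

\subsection{The boundary critical points}

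We apply Proposition~\ref{step} with $s=0$ and $m=r$. Let $\mathcal W$ be the finite set of proper subspaces obtained from $W=0$ by repeating the operations $W\mapsto W+\C\nu$, $\nu\in M_W$; it includes $0$. Set
$$\delta(\xi)=\min_{W\in\mathcal W}|\xi_{|W^\circ}|\in[0,1].$$
This number is positive for almost every $\xi$.

For $z\in\C^n$, let $z^*$ be the linear form $\sum_i\bar z_i\,dz_i$. Let $P_R$ be the set of $z\in Z_f\cap\partial B_R$ such that $\xi+tz^*$ is conormal to $Z_f$ at $z$ for some real $t$. If $Z_f$ is transverse to the sphere, then $P_R$ is the critical set of $\re\xi$ on $Z_f\cap\partial B_R$.

\begin{proposition}\label{boundary}
Assume that $\delta(\xi)\geq\delta>0$. For $R\geq2$, the set $P_R$ has at most $CR^{n-\frac12}(\log R)^n$ isolated points, where $C$ depends only on $\delta$ and on the $\Lambda_j$.
\end{proposition}

\begin{proof}
Let $\eps=\delta/(4R)$. Let $W\in\mathcal W$ and let $\mathcal C$ be a $W$-cylinder with center $a$. We first show that the $(W,\eps)$-flat points $z$ of $P_R\cap\mathcal C$ lie near a single real line. Write $\xi_{|W^\circ}=u^*_{|W^\circ}$ with $u\in W^\circ$, so that $|u|\geq\delta$, and let $z_0=z-\pi_Wz\in W^\circ$. Flatness applied to the covector $\xi+tz^*$ gives
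$$|u+tz_0|\leq\eps(1+|t|R).$$
Hence $\delta-|t|R\leq\eps(1+|t|R)$, and so $|t|R\geq\delta/2$. Dividing by $|t|$, we obtain
$$|z_0+u/t|\leq\eps R\,(2/\delta+1)\leq1.$$
So $z$ is within distance $2$ of the line $a+\R u$.

By Proposition~\ref{step}, the other points of $P_R\cap\mathcal C$ lie in at most $C\log R$ walls. We apply Remark~\ref{wall} to them. If $\dim W=n-1$, each wall is within bounded distance of a real line. If $\dim W<n-1$, the part of each wall lying in $B_R$ is covered by $CR$ cylinders associated with an element of $\mathcal W$ of dimension $\dim W+1$, and we repeat the argument in these cylinders.

Starting from $W=0$, we meet at most $C(R\log R)^\ell$ cylinders with $\dim W=\ell$. Hence $P_R$ lies within a bounded distance $c$ of at most $CR^{n-1}(\log R)^n$ real lines.

Write one of these lines as $\{w+xw',\ x\in\R\}$, where $|w'|=1$ and $w$ is the point of the line closest to $0$. If $w+xw'$ is within distance $c$ of $\partial B_R$, then $x^2$ lies in an interval of length at most $CR$. So $x$ lies in two intervals of length at most $C\sqrt R$. Therefore $P_R$ is covered by $CR^{n-\frac12}(\log R)^n$ open unit balls.

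After translation to the origin, the traces of $P_R$ on open unit balls belong to one definable family. Its parameters are $R$, $\xi$, the center of the ball and the coefficients of the translated system. By (D1), each ball contains a bounded number of isolated points of $P_R$.
\end{proof}

\subsection{Proof of the main theorems}

A smooth function on a compact manifold with boundary is called \emph{Morse} if its critical points are interior and non-degenerate, and if its restriction to the boundary has only non-degenerate critical points.

\begin{theorem}[see {\cite[Theorem A]{La}}]\label{morse}
Let $p$ be a Morse function on a compact manifold $M$ with boundary. The homology of $M$ is computed by a free complex with one generator of degree $i$ for each critical point of $p$ of index $i$, and at most one further generator for each critical point of $p_{|\partial M}$.
\end{theorem}

Let $f$ be regular. Say that $R$ is \emph{admissible} for $\xi$ if $Z_f$ is transverse to $\partial B_R$ and $\re\xi$ is Morse on $Z_f\cap B_R$. This is an open condition on $(\xi,R)$. By Sard's theorem, almost every sphere is transverse to $Z_f$, and its radius is then admissible for almost every $\xi$. By Fubini's theorem, for almost every $\xi$, almost every $R$ is admissible.

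For admissible $R$, the complex of Theorem~\ref{morse} has $I(R)$ generators of degree $n-r$ and at most $\#P_R$ further generators. Hence
\begin{equation}\label{ineq}
\sum_{i\neq n-r}b_i(Z_f\cap B_R)\leq\#P_R\qquad\text{and}\qquad|b_{n-r}(Z_f\cap B_R)-I(R)|\leq\#P_R.
\end{equation}
By (D4), increasing $R$ slightly does not change the Betti numbers of $Z_f\cap B_R$. So it is enough to prove our estimates for almost every $R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\xi$ such that $\delta(\xi)>0$, almost every $R$ is admissible, and the limit in Proposition~\ref{interior} holds. For admissible $R$ the set $P_R$ is finite, and $\#P_R=o(R^n)$ by Proposition~\ref{boundary}. The theorem follows from~(\ref{ineq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Assume first that $r\leq n-1$ and that $f$ is regular. Fix $\delta>0$, independent of $f$, such that $\{\delta(\xi)\geq\delta\}$ has positive measure. Choose $\xi$ in this set for which almost every $R$ is admissible. Then~(\ref{ineq}) and Propositions~\ref{interior} and~\ref{boundary} give both assertions for $f$.

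Next let $f$ be a single non-constant exponential sum, possibly singular. By Hironaka's theorem~\cite{Hi}, $Z_f$ has a locally finite stratification satisfying Thom's condition: at a point of a stratum, any limit of tangent spaces of smooth fibres of $f$ contains the tangent space of the stratum. For almost every $R$, the sphere $\partial B_R$ is transverse to all strata. For small $\eps>0$, the fibres $f^{-1}(t)$ with $|t|=\eps$ are then smooth in $B_R$ and transverse to $\partial B_R$. By Ehresmann's theorem, $M_\eps=\{|f|=\eps\}\cap B_R$ fibres over the circle with fibre $Z_{f-\eps}\cap B_R$. The Wang sequence gives
$$b(M_\eps)\leq2\,b(Z_{f-\eps}\cap B_R).$$
By (D4), and by the Mayer--Vietoris sequence for the decomposition of $B_R$ into $\{|f|\leq\eps\}$ and $\{|f|\geq\eps\}$,
$$b(Z_f\cap B_R)=b(\{|f|\leq\eps\}\cap B_R)\leq b(M_\eps)+1.$$
The critical values of $f$ form a countable set, so we may choose $\eps$ such that $f-\eps$ is regular. The first case, with the frequency $0$ added, gives $b(Z_f\cap B_R)\leq CR^n$. For constant $f$ this bound is trivial.

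Finally, let $f\in\mathcal E$ be arbitrary and set $X_j=Z_{f_j}\cap B_R$. The Mayer--Vietoris inequality $b(X\cap Y)\leq b(X)+b(Y)+b(X\cup Y)$ and induction on $r$ give
$$b(X_1\cap\dots\cap X_r)\leq\sum_{\emptyset\neq J\subset\{1,\dots,r\}}b\Big(\bigcup_{j\in J}X_j\Big).$$
Each union is the zero set in $B_R$ of the single exponential sum $\prod_{j\in J}f_j$, whose frequencies lie in $\sum_{j\in J}\Lambda_j$. The previous case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{harnack}]
Homology has coefficients in $\Z/2$. We may assume that $0\in\Lambda$, since this does not change $\Delta$. Set $\beta=n!(2\pi)^{-n}\vol(\Delta)$ and $D_R=B_R\cap\R^n$.

\emph{The non-degenerate case.} Write $T(x)=f(ix)$, where $f(z)=\sum c_\lambda e^{\langle\lambda,z\rangle}$. The involution $z\mapsto-\bar z$ preserves $Z_f\cap B_R$, and its fixed set is $i(N_T\cap D_R)$. If $f$ is non-degenerate, Smith's inequality and Corollary~\ref{real} give
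\begin{equation}\label{smith}
b(N_T\cap D_R)\leq b(Z_f\cap B_R)=(\beta+o(1))\vol(D_R).
\end{equation}
The real trigonometric polynomials form a real form of the space of coefficients. By Lemma~\ref{generic}, almost all of them are non-degenerate. To reach every $T$ we thicken its zero set, as in~\cite{Mi}, and compare the Betti numbers cube by cube.

\emph{Cutting into cubes.} Let $Y=\{T_-\leq0\leq T_+\}$, where $T_\pm$ are real trigonometric polynomials with spectrum in $\Lambda$. The sets $N_T$ are of this form. Let $b_c$ be the total Betti number with compact supports. If $A'$ is closed in a locally compact set $A$, then $|b_c(A)-b_c(A\setminus A')|\leq b_c(A')$. The unit grid divides $\R^n$ into relatively open cubes of all dimensions. By (D1), $b_c$ is uniformly bounded on the traces of $Y$, $Y\cap D_R$ and $Y\cap\partial D_R$ on these cells. It follows that $b(Y\cap\partial D_R)=O(R^{n-1})$.

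Fix an integer $L\geq1$, let $Q_0=[0,L]^n$, and let $Q$ run over the cubes $y+Q_0$, $y\in L\Z^n$, contained in $D_R$. Counting the cells in the boundaries of these cubes and near $\partial D_R$, we get
\begin{equation}\label{add}
\Big|b(Y\cap D_R)-\sum_Qb(Y\cap Q)\Big|\leq\frac{CR^n}L+O_L(R^{n-1}),\qquad b(Y\cap Q)\leq CL^n,
\end{equation}
where $C$ depends only on $\Lambda$.

\emph{Thickening.} Let $T$ be arbitrary, and let $H$ be the closure of the group $\{(e^{i\langle\lambda,y\rangle})_\lambda,\ y\in L\Z^n\}$ in $(S^1)^\Lambda$. For $w\in H$, let $T_w$ have coefficients $w_\lambda c_\lambda$. The translates of $T$ by $L\Z^n$ are of this form. Apply Hardt's theorem to the map $(w,x)\mapsto(w,|T_w(x)|)$ on $H\times Q_0$, together with (D4). We obtain a definable function $\tau:H\to\R_+$ such that
$$N_{T_w}\cap Q_0\subset\{|T_w|\leq t\}\cap Q_0$$
is a homotopy equivalence for $0\leq t<\tau(w)$. Choose $\eps>0$ such that $\{\tau\leq3\eps\}$ has Haar measure at most $1/L$. The boundary of this set has measure zero. By Weyl's theorem, the cubes $Q$ corresponding to it form a proportion at most $1/L+o(1)$ of all cubes.

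Choose non-degenerate $T_\pm$ with $\sup|T_\pm-(T\pm2\eps)|<\eps$, and set $Y=\{T_-\leq0\leq T_+\}$. Then
$$N_T\subset Y\subset\{|T|\leq3\eps\}.$$
For each of the remaining cubes, the homology of $N_T\cap Q$ therefore injects into that of $Y\cap Q$. By~(\ref{add}),
\begin{equation}\label{thick}
b(N_T\cap D_R)\leq b(Y\cap D_R)+CR^n/L+o(R^n).
\end{equation}

The boundary of $Y$ is the disjoint union of the smooth hypersurfaces $N_{T_-}$ and $N_{T_+}$. For almost every $R$ they are transverse to $\partial D_R$, and by (D4) it is enough to consider such radii. Then $Y\cap D_R$ is a compact $n$-dimensional submanifold of $\R^n$ with corners. By Alexander duality and the Mayer--Vietoris sequence, its total Betti number is half that of its boundary. Hence
$$2\,b(Y\cap D_R)\leq b(N_{T_-}\cap D_R)+b(N_{T_+}\cap D_R)+O(R^{n-1}).$$
With~(\ref{smith}) and~(\ref{thick}), this bounds the upper limit in the theorem by $\beta+C/L$. We let $L$ tend to infinity.

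\emph{Optimality.} By Bertrand's theorem on asymptotically maximal toric hypersurfaces~\cite{Be}, there are real hypersurfaces of multidegree $(2m,\dots,2m)$ in $(\C P^1)^n$ whose real parts have total Betti number $(1+o(1))\,n!\,(2m)^n$ as $m\to\infty$. Parametrize each $\R P^1$ by $[\cos\frac{x_j}2:\sin\frac{x_j}2]$. The equation becomes a $2\pi\Z^n$-periodic trigonometric polynomial $T$ with spectrum in $\Lambda=\Z^n\cap[-m,m]^n$. By Milnor's bound~\cite{Mi}, the trace of $N_T$ on each proper face of a period cube has $b_c=O(m^{n-1})$. Cutting along these faces as above, we find
$$\liminf_{R\to\infty}\frac{b(N_T\cap D_R)}{\vol(D_R)}\geq(1-o(1))\frac{n!}{(2\pi)^n}(2m)^n\qquad\text{as }m\to\infty.$$
Since $\vol(\Delta)=(2m)^n$, the constant cannot be improved.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Al} D. Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets}, Adv. Geom. \textbf{13} (2013), 155--190.

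\bibitem{Ar} V. I. Arnold, \emph{The longest curves of given degree and the quasicrystallic Harnack theorem in pseudoperiodic topology}, Funct. Anal. Appl. \textbf{36} (2002), 165--171.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Be} B. Bertrand, \emph{Asymptotically maximal families of hypersurfaces in toric varieties}, Geom. Dedicata \textbf{118} (2006), 49--70.

\bibitem{BPPSS} L. Buhovsky, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c, \emph{Persistent transcendental B\'ezout theorems}, Forum Math. Sigma \textbf{12} (2024), e72.

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{CS} M. Cornalba and B. Shiffman, \emph{A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. \textbf{96} (1972), 402--406.

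\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{DS} L. van den Dries and P. Speissegger, \emph{O-minimal preparation theorems}, in: Model theory and applications, Quad. Mat. \textbf{11} (2002), 87--116.

\bibitem{Es} A. I. Esterov, \emph{Densities of topological invariants of quasi-periodic subanalytic sets}, Izv. Math. \textbf{73} (2009), 611--626.

\bibitem{Ga} D. Gayet, \emph{Expected local topology of random complex submanifolds}, arXiv preprint, February 2022.

\bibitem{GZ} S. M. Gusein-Zade, \emph{On the topology of quasiperiodic functions}, in: Pseudoperiodic topology, Amer. Math. Soc. Transl. Ser. 2, \textbf{197} (1999), 1--7.

\bibitem{Hi} H. Hironaka, \emph{Stratification and flatness}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

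\bibitem{Ka81} B. Ya. Kazarnovskii, \emph{On the zeros of exponential sums}, Soviet Math. Dokl. \textbf{23} (1981), 347--351.

\bibitem{Ka84} B. Ya. Kazarnovskii, \emph{Newton polyhedra and zeros of systems of exponential sums}, Funct. Anal. Appl. \textbf{18} (1984), 299--307.

\bibitem{KKE} B. Ya. Kazarnovskii, A. G. Khovanskii and A. I. Esterov, \emph{Newton polytopes and tropical geometry}, Russian Math. Surveys \textbf{76} (2021), 91--175.

\bibitem{Kh78} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem{Kh91} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. \textbf{88}, Amer. Math. Soc., 1991.

\bibitem{La} F. Laudenbach, \emph{A Morse complex on manifolds with boundary}, Geom. Dedicata \textbf{153} (2011), 47--57.

\bibitem{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier \textbf{47} (1997), 859--884.

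\bibitem{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{Si} J. Silipo, \emph{Kazarnovskii mixed pseudovolume}, arXiv:1910.03099.

\bibitem{So} E. Soprunova, \emph{Zeros of systems of exponential sums and trigonometric polynomials}, arXiv:math/0401074.

\end{thebibliography}

\end{document}
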